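# An impure centre makes a strongly verbally closed group split: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denissov and Klyachko showed that a finitely generated strongly verbally closed group either has pure centre or is a product of arbitrarily many pairwise commuting noncentral subgroups. We give a short proof of the full form of their theorem, in which the only arithmetic is Bézout's identity. The same argument shows that finitely generated nilpotent strongly verbally closed groups are abelian.

## 1. Introduction

Let $H$ be a subgroup of a group $G$. One says that $H$ is *verbally closed* in $G$ [MR14] if, for every coefficient-free word $w$, each element of $H$ that is a value of $w$ on $G$ is also a value of $w$ on $H$. It is *algebraically closed* in $G$ if every finite system of equations with coefficients in $H$ that can be solved in $G$ can be solved in $H$.

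The second property implies the first. The groups $H$ for which the converse holds in every overgroup are called *strongly verbally closed* [Mazh18]. Among them are

- abelian groups [Mazh18] and free groups [KM18],
- nontrivial free products [Mazh19],
- acylindrically hyperbolic groups whose finite normal subgroups are trivial [Bog22],
- finite simple groups [KMO23] and finite symmetric groups [KK24].

The Klein bottle group is not on this list [K21], and the obstruction lies in its centre. For finite groups, Klyachko, Miroshnichenko, and Olshanskii found a general obstruction of this kind.

**Theorem KMO** [KMO23]. *If a finite group is strongly verbally closed, then its centre has a direct complement.*

They asked whether a finitely generated nilpotent strongly verbally closed group can be non-abelian. They ruled out the discrete Heisenberg group, and Denissov [D24] ruled out the groups with non-abelian torsion subgroup.

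Denissov and Klyachko [DK24] then studied the centres of arbitrary finitely generated strongly verbally closed groups. A subgroup is *pure* if each of its elements that has a $q$th root in the ambient group has one in the subgroup, for all $q\in\mathbb N$. A group is *infinitely decomposable* if it is a product of $n$ pairwise commuting noncentral subgroups for every $n\in\mathbb N$.

**Main theorem** (short form) [DK24]. *A finitely generated strongly verbally closed group whose centre is not pure is infinitely decomposable and has a noncentral element of finite order.*

This excludes, for instance, the non-abelian braid groups and $\mathrm{SL}_{2m}(\mathbb Z)$. Our purpose is to give a short self-contained proof of the full form of this theorem, stated in Section 2.

Changing one equation in that proof gives a further result. It partly answers the question from [DK24] of whether Theorem KMO extends to all finitely generated groups.

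**Direct-factor theorem.** *Let $H$ be a strongly verbally closed group that is not infinitely decomposable. If $H$ and its centre are finitely generated, then the centre is a direct factor of $H$.*

**Corollary.** *The centre of a polycyclic strongly verbally closed group is a direct factor. In particular, finitely generated nilpotent strongly verbally closed groups are abelian.*

This settles the question from [KMO23], which to our knowledge was open. Both statements are proved in Section 4; the main theorem does not depend on them.

The proof of the main theorem in [DK24], the only earlier one we know, produces all $n$ factors at once. It needs a group of functions on a finite set, each having a zero, such that any $n$ points are sent to $1$ by one of them. This group is built by polynomial interpolation and Schanuel's extension [Sch74] of Chevalley's theorem. The overgroup is a semidirect product, and verbal closedness in it is proved by a change of variables in a free group. We need none of these steps.

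We borrow two ideas:

- from [KMO23], factoring a power of $H$ by a subgroup each of whose elements has a trivial coordinate;
- from [DK24], using a system of equations to break generators into commuting components and to approximate a given element by one of finite order.

Two things are new. First, our power of $H$ is infinite, indexed by the primitive vectors of $\mathbb Z^2$. This makes verbal closedness immediate even for a torsion-free centre. Secondly, we split one factor at a time, so linear forms in two variables are the only functions required.

**Notation.** The centre of the group $H$ under discussion is denoted by $Z$, and $Z^q=\{z^q\mid z\in Z\}$. We write $H'$ for the commutator subgroup and $H^S$ for the group of all functions $S\to H$. Subgroups are said to commute if they commute elementwise. A *linear form* is a homomorphism $\mathbb Z^2\to\mathbb Z$, and $\mathbb N=\{1,2,\dots\}$.

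## 2. Main theorem

By a *decomposition* of $H$ we mean an equality $H=K_1\cdots K_r$, where the $K_i$ are pairwise commuting subgroups containing $Z$. For $k_1\in K_1,\dots,k_r\in K_r$,
$$
k_1\cdots k_r\ \text{ centralises } K_i\quad\Longleftrightarrow\quad k_i\in Z, \tag{$*$}
$$
because the other $k_j$ centralise $K_i$, while $k_i$ centralises the other $K_j$. In particular, $H/Z$ is the direct product of the groups $K_i/Z$.

**Main theorem.** *Let $H$ be a strongly verbally closed group with $H/Z$ finitely generated, and let $b\in H$ and $q\in\mathbb N$ satisfy $b^q\in Z\setminus Z^q$. Then, for every $n\in\mathbb N$, the group $H$ is a product of $n$ pairwise commuting subgroups, none of which centralises the set*
$$
X=\{x\in H\mid x^q=1,\ [x,b]=1\}.
$$

In [DK24], $q$ is a prime power; we do not need this restriction. The short form follows at once, since a subgroup that does not centralise $X$ is noncentral, and $X$ consists of elements of finite order.

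We use two lemmata, proved in the next section. The first supplies the overgroup needed for the second.

**Cartesian-power lemma.** *Let $H$ be any group and $c\in Z$. Let $S\subset\mathbb Z^2$ be the set of vectors with coprime coordinates, and let $R$ be the central subgroup of $H^S$ formed by the functions $s\mapsto c^{f(s)}$, where $f$ runs over the linear forms. Then the constant functions embed $H$ into $G=H^S/R$ as a verbally closed subgroup.*

**Splitting lemma.** *Let $H=KM$ be a decomposition of a strongly verbally closed group with $H/Z$ finitely generated, and let $a\in K$ and $q\in\mathbb N$ satisfy $a^q\in Z\setminus Z^q$. Then there is a decomposition $H=L_1\cdots L_NM$ in which at least two of the $L_j$ do not centralise the set*
$$
Y=\{x\in H\mid x^q=1,\ x\text{ commutes with }a\text{ and with }M\}.
$$

**Proof of the main theorem.** Call a subgroup *active* if it does not centralise $X$. Take any decomposition $H=K_1\cdots K_r$, and write $b=b_1\cdots b_r$ with $b_i\in K_i$. The element $b^q=b_1^q\cdots b_r^q$ is central, so all $b_i^q$ lie in $Z$ by $(*)$. Since $b^q\notin Z^q$, we may assume that $b_1^q\notin Z^q$.

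Apply the splitting lemma to $K=K_1$, $M=ZK_2\cdots K_r$, and $a=b_1$. We have $Y\subseteq X$, because $b\in aM$. So, in the decomposition
$$
H=L_1\cdots L_NK_2\cdots K_r,
$$
the factor $K_1$ has been replaced by factors of which at least two are active. The number of active factors has therefore increased.

Starting with the one-factor decomposition and repeating this step, we reach a decomposition with at least $n$ active factors. Keep $n-1$ active factors and multiply all the remaining factors together. ∎

## 3. Proofs of the two lemmata

**Proof of the Cartesian-power lemma.** Every linear form vanishes at a point of $S$: divide a nonzero vector of its kernel by the greatest common divisor of the coordinates. Hence every function in $R$ takes the value $1$ somewhere. In particular, $R$ contains no nontrivial constant, so $H$ embeds into $G$.

Suppose that $h\in H$ is a value of a word $w$ on $G$. Then $w(u_1,\dots,u_k)=h\rho$ in $H^S$ for some $u_i\in H^S$ and $\rho\in R$. At a point $s$ where $\rho(s)=1$, this reads $w(u_1(s),\dots,u_k(s))=h$. ∎

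**Proof of the splitting lemma.** Let $G$ be the group from the Cartesian-power lemma for $c=a^q$. Since $H$ is strongly verbally closed, it is algebraically closed in $G$.

Partition $S$ into its congruence classes $S_1,\dots,S_N$ modulo $q$. Pick $s_j\in S_j$ and, by Bézout's identity, a linear form $f_j$ with $f_j(s_j)=1$. The groups $K/Z$ and $M/Z$ are direct factors of $H/Z$, so they are finitely generated. Write
$$
K=\langle h_1,\dots,h_m\rangle Z\quad\text{with } h_1=a,\qquad M=\langle g_1,\dots,g_m\rangle Z.
$$
Consider the following finite system in the unknowns $y_{ij}$ and $z_j$, where $1\le i,i'\le m$ and $1\le j,j'\le N$:
$$
y_{i1}\cdots y_{iN}=h_i, \tag{1}
$$
$$
[y_{ij},g_{i'}]=1,\qquad [y_{ij},y_{i'j'}]=1\ \text{ for } j\ne j', \tag{2}
$$
$$
[z_j,h_i]=[z_j,g_i]=1, \tag{3}
$$
$$
\Bigl(z_j\prod_{t=1}^N y_{1t}^{\,f_j(s_t)}\Bigr)^q=1. \tag{4}
$$

*The system has a solution in $G$.* Let $y_{ij}$ be the function equal to $h_i$ on $S_j$ and to $1$ elsewhere, and put
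$$
z_j(s)=a^{f_j(s)-f_j(s_t)}\quad\text{for } s\in S_t.
$$
The exponent is divisible by $q$, so $z_j$ takes central values. Thus (1)–(3) hold already in $H^S$. The left-hand side of (4) is the function $s\mapsto a^{qf_j(s)}$, which lies in $R$.

*Hence the system has a solution in $H$.* For such a solution, put
$$
L_j=\langle y_{1j},\dots,y_{mj}\rangle Z,\qquad a_j=y_{1j},\qquad x_j=z_j\prod_{t=1}^N a_t^{\,f_j(s_t)}.
$$
Then

- $H=L_1\cdots L_NM$ is a decomposition and $a=a_1\cdots a_N$, by (1) and (2);
- $z_j\in Z$, by (3);
- $x_j\in Y$, by (4) and because the $a_t$ commute with one another and with $M$.

Note that $a_j$ enters $x_j$ with exponent $f_j(s_j)=1$. By $(*)$, if $a_j$ is noncentral, then $x_j$ does not centralise $L_j$. It remains to show that at least two of the $a_j$ are noncentral.

Otherwise, there is a $j$ such that $a_t\in Z$ for all $t\ne j$. Then $a$ and $x_j$ are both congruent to $a_j$ modulo $Z$, so $a=x_jz$ with $z\in Z$. This gives $a^q=z^q\in Z^q$, a contradiction. ∎

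The main theorem is now proved.

## 4. Proofs of the direct-factor theorem and the corollary

**Proof of the direct-factor theorem.** Let $V_q$ be the subgroup of $H$ generated by all commutators and $q$th powers. We claim that
$$
Z\cap V_q=Z^q\quad\text{for all } q\in\mathbb N. \tag{$**$}
$$
Suppose instead that some $d\in Z\cap V_q$ is not in $Z^q$. The element $d$ is a value of a word $w$ in which every variable has exponent sum divisible by $q$. All values of such a word on $Z$ lie in $Z^q$.

Since $H$ is not infinitely decomposable, it has a decomposition $H=K_1\cdots K_r$ with the greatest possible number of noncentral factors. Expanding the arguments of $w$ along it, we get $d=c_1\cdots c_r$, where $c_i$ is a value of $w$ on $K_i$. All $c_i$ are central by $(*)$, and one of them, say $c=c_1$, is not in $Z^q$.

Put $K=K_1$ and $M=ZK_2\cdots K_r$. After adding dummy variables to $w$, we may write
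$$
c=w(h_1,\dots,h_m),\qquad K=\langle h_1,\dots,h_m\rangle Z,\qquad M=\langle g_1,\dots,g_m\rangle Z.
$$
Take $S_j$, $s_j$, and $f_j$ as in Section 3. Consider the system consisting of (1)–(3) and
$$
z_j^q\prod_{t=1}^N w(y_{1t},\dots,y_{mt})^{f_j(s_t)}=1. \tag{4$'$}
$$
It has a solution in the group $G$ from the Cartesian-power lemma for this $c$. Indeed, define $y_{ij}$ as before, and put $z_j(s)=c^{(f_j(s)-f_j(s_t))/q}$ for $s\in S_t$. Then (1)–(3) hold in $H^S$, and the left-hand side of (4′) is the function $s\mapsto c^{f_j(s)}$, which lies in $R$.

So the system has a solution in $H$. As before, $z_j\in Z$, and the subgroups $L_j=\langle y_{1j},\dots,y_{mj}\rangle Z$ give a decomposition $H=L_1\cdots L_NK_2\cdots K_r$. Put $u_t=w(y_{1t},\dots,y_{mt})$. Then

- $c=u_1\cdots u_N$, by (1) and (2);
- there is a $j$ such that $L_t=Z$ for all $t\ne j$, by the maximality of the original decomposition;
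- hence $u_t\in Z^q$ for all $t\ne j$;
- hence $u_j\in Z^q$ too, by (4′) for this $j$, since $f_j(s_j)=1$.

Thus $c\in Z^q$. This contradiction proves $(**)$.

As $Z$ is a finitely generated abelian group, $(**)$ gives $Z\cap H'\subseteq\bigcap_qZ^q=\{1\}$. So $Z$ embeds into $H/H'$, and its image is pure, again by $(**)$.

A pure subgroup of a finitely generated abelian group is a direct factor. To see this, write the quotient as a direct product of cyclic groups. By purity, their generators lift to elements of the same orders, and these lifts generate a complement.

We obtain a homomorphism $H\to H/H'\to Z$ that is the identity on $Z$. Its kernel is a direct complement to $Z$ in $H$. ∎

**Proof of the corollary.** A polycyclic group $H$ and its centre are finitely generated. Suppose that $H$ is a product of $n$ pairwise commuting noncentral subgroups. Multiplying each of them by $Z$ and using $(*)$, we see that $H/Z$ is a direct product of $n$ nontrivial solvable groups. The abelianisation of $H/Z$ is then a direct product of $n$ nontrivial groups. This abelianisation is finitely generated, so $n$ is bounded.

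Thus $H$ is not infinitely decomposable, and the direct-factor theorem applies. Finally, a finitely generated nilpotent group is polycyclic. A direct complement to its centre is a nilpotent group with trivial centre, and is therefore trivial. ∎
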